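\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb,hyperref}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\I}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\C}{\mathbb C}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Spherical rigid hypersurfaces with Levi degenerate points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A real hypersurface $M$ in $\C^{n+1}$, with coordinates $z\in\C^n$ and $w=u+\I v$, is called rigid if it is a graph $v=h(z)$ over a domain $D\subset\C^n$ (see \cite{BRT}). We say that $M$ is spherical at $p\in D$ if some CR diffeomorphism of class $C^1$ takes a neighbourhood of $(p,\I h(p))$ in $M$ onto an open piece of a nondegenerate hyperquadric, of any signature. For $h\in C^2$ we write
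\[\delta=\det(h_{j\bar k}),\qquad \Omega=\{\delta\ne0\},\qquad \Sigma=D\setminus\Omega,\]
where the subscripts denote derivatives in $z_j$ and $\bar z_k$.

Stanton \cite{Sta} asked for a list of all spherical rigid hypersurfaces in $\C^2$. Ezhov and Schmalz \cite{ES} found it in the real-analytic case, and the moduli were determined in \cite{SSE}. Isaev and Merker \cite{IM} showed that the list also covers smooth hypersurfaces. In higher dimensions Ezhov, Kol\'a\v r and Schmalz \cite{EKS} described the parameter space and gave equations for a part of it. Recently Kol\'a\v r, Schmalz and Sykes \cite{KSS} obtained one formula $v=H_P(z)$, with a finite-dimensional parameter $P$, for all strictly pseudoconvex rigid spheres. For $n\ge2$ the functions $H_P$ are potentials of the Bochner-flat metrics studied in \cite{Bry}; for indefinite metrics see \cite{BR}.

All these results assume that the Levi form is nondegenerate at the reference point. They do not include even $v=|z|^4$. Our purpose is to remove this assumption. We call $M$ \emph{weakly spherical} if $h\in C^2$, $\Omega\neq\emptyset$ and $M$ is spherical at each point of $\Omega$. For smooth $M$ with $\Omega\ne\emptyset$ this says that the Cartan--Chern--Moser curvature vanishes wherever it is defined. Nothing is assumed about $\Sigma$, which a priori may have interior points. We show that the general solution near a point with $h(0)=0$ is
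\begin{equation}\label{main}
h(z)=H_P(g(z))+\Im q(z),
\end{equation}
with a holomorphic mapping $g$ and a holomorphic function $q$, in the following sense.

In every dimension and signature, \eqref{main} holds if $h$ is smooth and $\delta$ does not vanish to infinite order at $0$ (Theorem \ref{th1}). In particular it holds at all points of a real-analytic $M$ that is spherical at one point. If the Levi form is definite at one point, the condition on $\delta$ is automatic, so that a smooth weakly spherical $M$ is real-analytic everywhere. In the definite case \eqref{main} even holds for $h$ in a H\"older class $C^{2,\eta}$, provided that $g$ is allowed to have unitary monodromy (Theorem \ref{th2}). Both restrictions are needed. In every indefinite signature there are smooth weakly spherical hypersurfaces that are not real-analytic, and in the definite case $C^{2,\eta}$ cannot be replaced by $C^2$.

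In $\C^2$ the outcome is a complete list. Up to rigid equivalence, the weakly spherical germs of class $C^{2,\eta}$, $\eta>0$, are
\begin{equation}\label{list}
\oint\frac{2(\lambda^2-\rho)|z|^{2\alpha}-4\Re(\bar az^\alpha)+\lambda-\tau}{(\lambda-\tau)(\lambda^2-\rho)-2|a|^2}\,\e^{-2\lambda v}\,d\lambda=0,
\end{equation}
where $\tau,\rho\in\mathbb R$, $a\in\C$, $\alpha\ge1$, and $a=0$ unless $\alpha$ is an integer. All contour integrals are taken over a large circle. The theorem of \cite{ES} is the case $\alpha=1$.

Some related results are known. For real-analytic hypersurfaces, sphericity propagates between Levi nondegenerate points \cite{KS,Mer}. Mappings into the sphere continue along minimal real-analytic hypersurfaces \cite{SV}, and together with the transversality theorem of \cite{EbS} this gives another approach to the real-analytic definite case of Theorem \ref{th1}. For $n=1$ the metric $|\delta|\,|dz|^2$ is extremal, and isolated singularities of such metrics have been studied under finite area and energy assumptions (see \cite{WZ}). In our setting the analyticity of $M$, the thinness of $\Sigma$ and the boundedness of the curvature all have to be proved.

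\section{Rigid hyperquadrics}

We begin with the functions $H_P$. For a definite form the construction is that of \cite{KSS}, and the signature plays no role in it. Let $\langle z,\zeta\rangle=\sum\varepsilon_jz_j\bar\zeta_j$ with $\varepsilon_j=\pm1$. On $\C^{n+2}$, with basis $e_0,\dots,e_{n+1}$ and coordinates $x=(x_0,x',x_{n+1})$, put
\begin{equation}\label{form}
[x,y]=\frac1{2\I}(x_{n+1}\bar y_0-x_0\bar y_{n+1})-\langle x',y'\rangle .
\end{equation}
The null lines $[x]\in\mathbb P^{n+1}$ form a hyperquadric. A parameter $P=(T,a,\rho)$ consists of an operator $T$ that is self-adjoint for $\langle\cdot,\cdot\rangle$, a vector $a\in\C^n$ and a real number $\rho$. The signs $\varepsilon_j$ are regarded as part of $P$. The operator
\[A_Px=\big(-2\I\langle x',a\rangle-\rho x_{n+1},\ \I Tx'+x_{n+1}a,\ x_0\big)\]
is skew-Hermitian for \eqref{form}. The mapping $F_P(z,w)=[\e^{wA_P}(1,z,0)]$ is biholomorphic near $0$ and pulls the hyperquadric back to
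\[\Phi_P(z,v):=[\e^{2\I vA_P}(1,z,0),(1,z,0)]=0 .\]
We have $\Phi_P(0,v)=v+O(v^3)$, and we define $v=H_P(z)$ as the solution with $H_P(0)=0$. Since $\Phi_P(z,0)=-\langle z,z\rangle$, the series $H_P$ is divisible by $\langle z,z\rangle$ and has no pluriharmonic terms.

To make the equation explicit put
\[L=-\I A_P,\qquad R_\lambda=(\lambda-T)^{-1},\qquad \mu(\lambda)=\lambda^2-\rho-2\langle R_\lambda a,a\rangle .\]
Then $\det(\lambda-L)=\mu(\lambda)\det(\lambda-T)$ and $(\lambda-L)^{-1}(1,z,0)=(\lambda y,R_\lambda(z-ya),-\I y)$, where $y=(1-2\langle R_\lambda z,a\rangle)/\mu(\lambda)$. By Cauchy's formula
\begin{equation}\label{model}
\Phi_P=-\frac1{2\pi\I}\oint\left(\langle R_\lambda z,z\rangle+\frac{(1-2\langle R_\lambda z,a\rangle)(1-2\langle R_\lambda a,z\rangle)}{2\mu(\lambda)}\right)\e^{-2\lambda v}\,d\lambda .
\end{equation}
Expanding at $\lambda=\infty$ and writing $s_k=\langle T^kz,z\rangle$ we recover the expansion from \cite{EKS},
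\begin{equation}\label{exp}
H_P=s_0-2s_0s_1-4s_0^2\Re\langle z,a\rangle+4s_0s_1^2+2s_0^2s_2-\tfrac23\rho s_0^3+O(|z|^7).
\end{equation}
A linear isometry $U$ acts on parameters by $UP=(UTU^{-1},Ua,\rho)$, and $H_{UP}(Uz)=H_P(z)$. For $\kappa>0$, conjugation by $\diag(1,\sqrt\kappa,\kappa)$ takes $A_P/\kappa$ to $A_{P_\kappa}$, where
\begin{equation}\label{scale}
P_\kappa=(\kappa^{-1}T,\kappa^{-3/2}a,\kappa^{-2}\rho),\qquad \Phi_{P_\kappa}(\sqrt\kappa z,\kappa v)=\kappa\,\Phi_P(z,v).
\end{equation}

Now consider any nondegenerate Hermitian form $[x,y]=y^*Jx$ on $\C^{n+2}$, an operator $A$ that is skew-Hermitian for it, and a holomorphic mapping $f$ from a subdomain of $D$ to $\C^{n+2}$. Put
\[B=2\I A,\quad \Phi(z,v)=[\e^{vB}f(z),f(z)],\quad \Psi=(f,\partial_1f,\dots,\partial_nf,Bf),\quad W=\det\Psi .\]
We call $(J,A,f)$ a \emph{lift} of $M$ if $\Phi(z,h(z))\equiv0$ and $W\not\equiv0$. Then $F(z,w)=[\e^{wA}f(z)]$, where defined, maps $M$ into the hyperquadric of $J$. It is locally biholomorphic at $(z,w)$ exactly if $W(z)\ne0$. We write
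\[\beta=\Phi_v(z,h(z)),\qquad\gamma=\Phi_{vv}(z,h(z)).\]
Without changing $F$ we may multiply $J$ by a nonzero real number, add an imaginary scalar to $A$, and multiply $f$ by a function $\varphi$. The last operation multiplies $W$ by $\varphi^{n+2}$.

\begin{lem}\label{lift}
Let $h\in C^1$. Then $M$ is spherical at $p$ if and only if it has a lift near $p$ with $W(p)\neq0$. In this case $\beta(p)\ne0$ and $h$ is real-analytic near $p$.
\end{lem}

\begin{proof}
Such a lift clearly makes $M$ spherical. For the converse we use the classical fact that a $C^1$ CR diffeomorphism between connected open pieces of nondegenerate hyperquadrics is projective. (It is holomorphic by the reflection principle \cite{Pin} in the definite case and by Lewy's extension theorem otherwise, and then \cite{CM} applies.)

Let $F$ be a CR diffeomorphism onto a piece of a hyperquadric. It conjugates the translations in $u$ to a continuous local one-parameter group of projective automorphisms, that is, to $\e^{uA}$ with a skew-Hermitian $A$. The mapping $\e^{-wA}F$ is CR on $M$ and independent of $u$, so it is a holomorphic mapping $[f(z)]$. The differential of the extension $[\e^{wA}f(z)]$ is complex linear and its image contains a real hyperplane. Hence $W(p)\ne0$, and $\Phi$ is a defining function of $M$. Since $M$ is a $C^1$ graph, $\beta(p)\neq0$.
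\end{proof}

\begin{lem}\label{normal}
Let $x$ be a null vector with $[Bx,x]=1$, and let $c=[Ax,Ax]$. There is a basis with $e_0=x$ and $e_{n+1}=(A+\I c)x$ in which the form is \eqref{form} and $A+\I c=A_P$ for some $P$. Consequently, if $h(0)=0$ and $M$ has a lift near $0$ with $\beta(0)\ne0$, then \eqref{main} holds with $g(0)=0$, $q(0)=0$ and $\det g'\not\equiv0$.
\end{lem}

\begin{proof}
From $[Ax,x]=1/(2\I)$ we get $[e_{n+1},e_0]=1/(2\I)$ and $[e_{n+1},e_{n+1}]=0$. Choose an orthogonal basis of $\{e_0,e_{n+1}\}^\perp$ with $[e_j,e_j]=-\varepsilon_j$. The skew-Hermitian operators for \eqref{form} that send $e_0$ to $e_{n+1}$ are exactly the $A_P$.

For the second statement divide $J$ by $\beta(0)$ and take $x=f(0)$. Define $g,q$ by $[f]=F_P(g,-q)$. Then $F(z,w)=F_P(g(z),w-q(z))$, which gives \eqref{main}. Finally, $W\not\equiv0$ implies $\det g'\not\equiv0$.
\end{proof}

\section{The zero-curvature system}

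Next we recover the lift from $h$ by a linear system. This is a matrix form of the projective structure of a real hypersurface (compare \cite{Che,Isa}). What matters for us is that the only denominators are powers of $\delta$.

Let $h$ be smooth and take a lift with $\tr B=0$. The matrix $G(z,v)=\Psi^*J\e^{vB}\Psi$ has the entries $\bar D_kD_j\Phi$, where $(D_0,\dots,D_{n+1})=(1,\partial_1,\dots,\partial_n,\partial_v)$. Let $N$ be the matrix that fixes $e_0,e_{n+1}$ and sends $e_j$ to $e_j+h_je_{n+1}$ for $1\le j\le n$. Let $\Lambda=(h_{j\bar k})$, with row index $k$, and let $b$ be the row $(\beta_j)$. Differentiating $\Phi(z,h)=0$ and $\Phi_v(z,h)=\beta$ we find, at $v=h$,
\begin{equation}\label{gram}
N^*GN=\begin{pmatrix}0&0&\beta\\0&-\beta\Lambda&b^*\\ \beta&b&\gamma\end{pmatrix},\qquad
N^*G_vN=\begin{pmatrix}\beta&b&\gamma\\ b^*&(\beta_{j\bar k})-\gamma\Lambda&*\\ \gamma&*&*\end{pmatrix}.
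\end{equation}
Taking the determinant of the first matrix gives
\begin{equation}\label{det}
(-1)^{n+1}\beta^{n+2}\delta=|W|^2\det J.
\end{equation}
In particular $\delta\neq0$ at spherical points. Near such a point we can arrange
\[\tr B=0,\qquad W=1,\qquad\beta=|\delta|^{-1/(n+2)},\]
and we then call the lift \emph{normalised}. The inverse of the first matrix in \eqref{gram} is
\[\frac1{\beta^2}\begin{pmatrix}-\gamma-\beta^{-1}b\Lambda^{-1}b^*&b\Lambda^{-1}&\beta\\ \Lambda^{-1}b^*&-\beta\Lambda^{-1}&0\\ \beta&0&0\end{pmatrix}.\]
Writing $\Lambda^{-1}=(h^{j\bar k})$ we obtain
\begin{equation}\label{gamma}
0=\tr B=\tr(G^{-1}G_v)=(n+1)\frac\gamma\beta-\sum h^{j\bar k}(\log\beta)_{j\bar k}.
\end{equation}

This suggests the following definitions, which involve $h$ alone. On $\Omega$ put
\begin{gather*}
\ell_j=-\frac{\partial_j\delta}{(n+2)\delta},\qquad \sigma=\frac1{n+1}\sum h^{j\bar k}\partial_{\bar k}\ell_j,\qquad
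N^*KN=\begin{pmatrix}0&0&1\\0&-\Lambda&\ell^*\\1&\ell&\sigma\end{pmatrix},\\
\Theta_j=K^{-1}\partial_jK+\ell_j,\qquad E=\frac1n\sum h^{j\bar k}\partial_{\bar k}\Theta_j,\qquad \Gamma_j=\Theta_j-h_jE,\\
S=|\delta|^{-1/(n+2)}K\e^{-hE}.
\end{gather*}
Note that $|\det K|=|\delta|$. Hence the entries of $K$, $E$ and $\Gamma_j$ are polynomials in $1/\delta$ and the derivatives of $h$.

\begin{prop}\label{system}
Every normalised lift satisfies
\begin{equation}\label{lin}
\partial_j\Psi=\Psi\Gamma_j,\qquad \Psi^{-1}B\Psi=E,\qquad\Psi^*J\Psi=S.
\end{equation}
If $h$ is real-analytic and $M$ is spherical at one point, then $M$ is weakly spherical.
\end{prop}

\begin{proof}
By \eqref{gram} and \eqref{gamma} we have $\Psi^*J\e^{hB}\Psi=\beta K$. Hence $\Theta_j=\Psi^{-1}\partial_j\Psi+h_j\Psi^{-1}B\Psi$ and $\partial_{\bar k}\Theta_j=h_{j\bar k}\Psi^{-1}B\Psi$. This proves \eqref{lin}. It follows that near a spherical point
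\begin{gather*}
\bar\partial\Gamma_j=\bar\partial E=0,\qquad\partial_j\Gamma_k+\Gamma_j\Gamma_k=\partial_k\Gamma_j+\Gamma_k\Gamma_j,\qquad\partial_jE=E\Gamma_j-\Gamma_jE,\\
\Gamma_je_0=e_j,\qquad Ee_0=e_{n+1},\qquad KE=E^*K.
\end{gather*}
For real-analytic $h$ we clear denominators and conclude that these identities hold on all of $\Omega$. Near any point of $\Omega$ the system $\partial_j\Psi=\Psi\Gamma_j$ then has an invertible holomorphic solution, and $B=\Psi E\Psi^{-1}$ is constant. Moreover $S$ and $SE$ are Hermitian and $\partial_jS=S\Gamma_j$. So $J=(\Psi^*)^{-1}S\Psi^{-1}$ is constant and $B$ is self-adjoint for it. For $f=\Psi e_0$ we have $\Psi=(f,\partial_1f,\dots,\partial_nf,Bf)$, and $\Phi(z,h)=0$ because $K_{00}=0$. Now Lemma \ref{lift} applies.
\end{proof}

If $M$ is weakly spherical, then $h$ is real-analytic on $\Omega$ by Lemma \ref{lift}. By \eqref{lin} a normalised lift continues along every path in $\Omega$, with the same $J$ and $A$. Its monodromy matrices preserve $J$ and commute with $A$, because $S$ and $E$ are single-valued. The characteristic polynomial of $E$ is locally constant on $\Omega$.

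\section{Crossing the degenerate set}

In this section $M$ is smooth and weakly spherical. We use the ring $\mathcal F=\C[[z,\bar z]]$ of formal series at a given point. It is factorial, and primes of $\C[[z]]$ remain prime in it. If $\delta$ has finite order at the point, then each function on $\Omega$ of the form $\varphi/\delta^m$, with $\varphi\in C^\infty(D)$, has a well-defined expansion in the fraction field of $\mathcal F$. This expansion respects sums, products and derivatives.

\begin{lem}\label{factor}
Let $t$ be a coordinate on a complex line, and suppose that the restriction of $\delta$ has finite order at $t=0$. Then near $t=0$ it equals $|t|^{2m}$ times a smooth nonvanishing function, for some integer $m\ge0$.
\end{lem}

\begin{proof}
We first observe that a nonzero $\pi\in\mathcal F$ which divides all $\partial_{\bar k}\pi$ belongs to $\C[[z]]$ up to a unit. Indeed, $\bar\partial\pi/\pi$ is $\bar\partial$-closed, so it equals $\bar\partial\varphi$ with $\varphi\in\mathcal F$, and $\pi\e^{-\varphi}\in\C[[z]]$.

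Expand at the point $t=0$. Let $\pi$ be a prime factor of $\delta$ of multiplicity $d\geq1$ that does not belong to $\C[[z]]$ up to a unit. If a fraction annihilated by $\bar\partial$ had a pole along $\pi$, its leading polar term would show that $\pi$ divides all $\partial_{\bar k}\pi$. Hence $\Gamma_j$ and $E$ have no pole along $\pi$. Write $K=\pi^{-r}K_1$, where $K_1$ has no pole along $\pi$ and is nonzero modulo $\pi$. Here $r\ge0$, since $K_{0,n+1}=1$. The leading polar term of the identity $\partial_jK=K(\Gamma_j+h_jE-\ell_j)$ gives
\[\Big(r+\frac d{n+2}\Big)(\partial_j\pi)K_1\equiv0\pmod\pi .\]
Thus $\pi$ divides all $\partial_j\pi$, and it belongs to $\C[[\bar z]]$ up to a unit.

Since $\delta$ is real, its series is therefore a unit times $\varphi\bar\varphi$ with $\varphi\in\C[[z]]$. On the line it is a unit times $|t|^{2m}$. By Borel's theorem this unit is the Taylor series of a smooth function. The remainder is flat, and a flat function divided by $|t|^{2m}$ is smooth and flat.
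\end{proof}

\begin{lem}\label{regular}
In the situation of Lemma \ref{factor}, the matrix $\Psi$ of a normalised lift has the form $t^{-s}Y(t)$ on a punctured disc in the line, where $s\in\mathbb R$ and $Y$ is holomorphic at $0$.
\end{lem}

\begin{proof}
On the punctured disc we have $\Psi'=\Psi\Gamma$ and $\partial_tS=S\Gamma$, where $\Gamma$ is a constant linear combination of the $\Gamma_j$. By Lemma \ref{factor} the holomorphic matrix $\Gamma$ has at most a pole at $0$. The characteristic polynomial of $E$ is constant on the punctured disc, so $\e^{-hE}=\sum_{k=0}^{n+1}c_k(h)E^k$ with entire functions $c_k$. Hence $\tilde S=|t|^{2s}S$ is smooth at $0$ if $s-m/(n+2)$ is a large integer. It satisfies
\[\partial_t\tilde S=\tilde S\tilde\Gamma,\qquad\tilde\Gamma=\Gamma+s/t,\qquad|\det\tilde S|=|t|^{2s(n+2)}.\]
Write the Taylor series of $\tilde S$ as $\sum_k\bar t^kS_k(t)$. All rows of all $S_k$ are formal solutions of $y'=y\tilde\Gamma$. They span $\C((t))^{n+2}$, because $\det\tilde S$ is not flat. We select $n+2$ of them to form a matrix $\hat Y$ with $\det\hat Y\ne0$.

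Let $Y_0$ be a truncation of $\hat Y$ of such high order that $V=\hat YY_0^{-1}$ is a power series with $V(0)=1$. Then
\[V^{-1}V'=Y_0\tilde\Gamma Y_0^{-1}-Y_0'Y_0^{-1}.\]
The right side is convergent and the left side has no pole. So $V$ solves a linear equation with holomorphic coefficients and converges. Therefore $\hat Y$ converges. Since $t^s\Psi$ solves the same equation as $\hat Y$, it is a constant matrix times $\hat Y$.
\end{proof}

\begin{theo}\label{th1}
Let $M$ be a smooth weakly spherical rigid hypersurface with $h(0)=0$, and suppose that $\delta$ does not vanish to infinite order at $0$. Then near $0$
\[h=H_P\circ g+\Im q,\]
where $g\colon(\C^n,0)\to(\C^n,0)$ and $q\colon(\C^n,0)\to(\C,0)$ are holomorphic and $\det g'\not\equiv0$. The function $q$ is unique, and $(P,g)$ is unique up to $(UP,Ug)$ with a linear isometry $U$. Conversely, all such data define a real-analytic weakly spherical germ.

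The hypotheses on $M$ and $\delta$ hold at every point if $h$ is real-analytic and $M$ is spherical at one point.
\end{theo}

\begin{proof}
The last statement follows from Proposition \ref{system}. For the converse statement, $\delta$ equals $|\det g'|^2$ times a nonvanishing function, and $F_P(g,w-q)$ is locally biholomorphic where $\det g'\ne0$.

We first construct a lift near $0$. After a linear change of $z=(z_1,z')$, the function $\delta$ has finite order in $z_1$ at every point near $0$. By Lemma \ref{factor} its zeros on each slice $z'=\mathrm{const}$ are isolated. Choose a small polydisc $\Delta\times\Delta'$ and an annulus $\mathcal A\subset\Delta$ adjacent to $\partial\Delta$ with $\mathcal A\times\Delta'\subset\Omega$. Each slice then contains finitely many zeros. Take a normalised lift at a point of $\mathcal A\times\Delta'$. By Lemma \ref{regular} its monodromy around each zero in a slice is scalar, and $[f]$ extends holomorphically across that zero within the slice. Therefore $[f]$ is single-valued on $\mathcal A\times\Delta'$ and extends holomorphically to each slice.

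A generic linear form $l$ has $l(f)\neq0$ on a given circle in $\mathcal A\times\{0\}$. After shrinking $\mathcal A$, $\Delta$ and $\Delta'$, the components of $f/l(f)$ are holomorphic on $\mathcal A\times\Delta'$ and extend meromorphically to every slice. By E.~E.~Levi's theorem \cite[Chapter 1]{Siu1}, functions with these two properties are meromorphic on $\Delta\times\Delta'$. Their polar sets miss $\mathcal A\times\Delta'$ and so meet each slice in a finite set. Clearing denominators near $0$ we get a holomorphic vector, again denoted by $f$, whose components have no common factor at $0$. The equation $\Phi(z,h)=0$ holds on a dense set, hence everywhere, and $W\not\equiv0$. Thus $f$ is a lift.

Next we show that $\beta(0)\ne0$. This is a variant of the transversality theorem of Ebenfelt and Son \cite{EbS}, in which we also have to exclude $f(0)=0$. Suppose that $\beta(0)=0$. By \eqref{det} the series of $\beta$ divides $W\bar W\ne0$ in $\mathcal F$. Since $\beta$ is real, it is divisible by a prime factor $\pi\in\C[[z]]$ of $W$. The first column of \eqref{gram} reads $N^*\Psi^*J\e^{hB}f=\beta e_{n+1}$. By Cramer's rule $\pi$ divides $\bar Wf$. It does not divide $\bar W$, as we see by setting $z=0$. So $\pi$ divides all components of $f$. This is impossible, because the height of an ideal is preserved by completion, so that coprime convergent series are formally coprime. Hence $\beta(0)\ne0$, and Lemma \ref{normal} gives the formula.

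It remains to prove uniqueness. The pluriharmonic terms of $h$ determine $q$. Suppose that $H_P\circ g=H_{\tilde P}\circ\tilde g$. Comparing the two mappings near a point of $\Omega$ and using the identity theorem, we get $F_{\tilde P}(\tilde g,w)=\mathcal MF_P(g,w)$ for a matrix $\mathcal M$ that identifies the Hermitian forms up to a real factor. We may assume that $\mathcal Me_0=e_0$. Since the flows in $w$ correspond, $\mathcal MA_P\mathcal M^{-1}=A_{\tilde P}+\I c$ with $c\in\mathbb R$. The vector $\mathcal Me_{n+1}=e_{n+1}+\I ce_0$ is null, so $c=0$. Hence $\mathcal M=\diag(1,U,1)$ with an isometry $U$, and $(\tilde P,\tilde g)=(UP,Ug)$.
\end{proof}

\section{The definite case}

Now let $M$ be weakly spherical and only of class $C^2$, and let its Levi form be positive definite on a component $\Omega_0$ of $\Omega$. The negative definite case reduces to this by $w\mapsto-w$. Fix a normalised lift and continue it over $\Omega_0$. At $p\in\Omega_0$ we apply Lemma \ref{normal} to
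\[x=\beta(p)^{-1/2}\e^{\I h(p)A}f(p).\]
This gives a parameter $P(p)=(T,a,\rho)$, unique up to $U(n)$, with all $\varepsilon_j=1$ and
\begin{equation}\label{atp}
h=h(p)+H_{P(p)}\circ g+\Im q
\end{equation}
near $p$, where $g$ is biholomorphic. The number $c=\tr T/(n+2)$ from Lemma \ref{normal} is a real-analytic function of $p$. The operator $L-c$ is conjugate to $-\I A$, so its spectral radius $R$ does not depend on $p$. The upper bound for $T$ in the next proof is of the kind found by Bryant \cite{Bry} for Bochner--K\"ahler metrics.

\begin{prop}\label{psh}
We have $\Omega=\Omega_0$, and $\log\delta+Ch$ is plurisubharmonic on $D$ for some constant $C$.
\end{prop}

\begin{proof}
Let $\tau$ be the largest eigenvalue of $T$. If its eigenspace is orthogonal to $a$, then $\tau$ is an eigenvalue of $L$. Otherwise $\mu(\lambda)\to-\infty$ as $\lambda\downarrow\tau$, so $\mu$ has a zero in $(\tau,\infty)$. In both cases $\tau\le R+c\le R+n\tau/(n+2)$, that is,
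\begin{equation}\label{upper}
T\le\tfrac12(n+2)R.
\end{equation}
By \eqref{exp},
\[\log\det\big((H_P)_{j\bar k}\big)=-2(n+2)\langle Tz,z\rangle-2(\tr T)\langle z,z\rangle+O(|z|^3).\]
Together with \eqref{atp} and \eqref{upper} this shows that $\psi=\log\delta+Ch$ is plurisubharmonic on $\Omega_0$ for $C=2(n+1)(n+2)R$. It tends to $-\infty$ at $D\cap\partial\Omega_0$, so its extension by $-\infty$ is plurisubharmonic on $D$. Therefore $D\setminus\Omega_0$ is pluripolar. It has no interior points, and hence $\Omega=\Omega_0$.
\end{proof}

\begin{prop}\label{bound}
The parameter $P(p)$ is bounded near every point of $\Sigma$.
\end{prop}

\begin{proof}
We have $\tr L^2=\tr T^2+2\rho$ and $\tr L^3=\tr T^3+6|a|^2$. With \eqref{upper} this gives
\begin{equation}\label{size}
c\le C,\qquad\|T\|+|\rho|^{1/2}+|a|^{2/3}\le C(1+|c|).
\end{equation}
So it suffices to bound $c$ from below.

Consider a sequence of points along which $c\to-\infty$, and rescale $P(p)$ by \eqref{scale} with $\kappa=|c|$. By \eqref{size} a subsequence converges to a parameter $P_\infty$, for which $Q=L+1$ is nilpotent and self-adjoint. Then $Q^3=0$. Indeed, if $Q^{k+1}=0$ and $Q^kx\ne0$ with $k\ge3$, then $Q^{k-1}x$ and $Q^kx$ span a null plane, which does not exist in signature $(1,n+1)$. Hence $\e^{-2v}\Phi_{P_\infty}(0,v)$ is a polynomial of degree at most two. Since $\Phi_{P_\infty}(0,v)=v+O(v^3)$, we get
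\[\Phi_{P_\infty}(0,v)=\e^{2v}v(1-2v).\]
It follows that there is $c_1>0$ with the following property. If $c(p)<-c_1$, then $v\mapsto\Phi(p,h(p)+v)$ has a smallest positive zero $t(p)$, this zero is simple, and
\begin{equation}\label{time}
\tfrac14<|c(p)|\,t(p)<1.
\end{equation}

The function $t$ is real-analytic on $\{c<-c_1\}$. The mapping $F$ is locally biholomorphic for all $w$. It sends $v=h+t$ to the sphere, and $h<v<h+t$ to the ball $\{[x]:[x,x]>0\}$. So the lower side of $v=h+t$ is pseudoconvex. This means that $-h-t$ is plurisubharmonic, and therefore so is $-t$.

Put $\tilde t=\min(t,1/(8c_1))$ where $c<-c_1$, and $\tilde t=1/(8c_1)$ elsewhere in $\Omega$. By \eqref{time}, $\tilde t$ is constant where $c>-2c_1$. Hence $-\tilde t$ is a negative plurisubharmonic function on $\Omega$. It extends plurisubharmonically across the closed pluripolar set $\Sigma$. The extension is negative by the maximum principle, and it is locally bounded away from $0$ by upper semicontinuity. Now \eqref{time} bounds $c$.
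\end{proof}

\begin{theo}\label{th2}
Let $M$ be a weakly spherical rigid hypersurface whose Levi form is positive definite at some point.
\begin{enumerate}
\item If $h\in C^\infty$, then $h$ is real-analytic on $D$, and Theorem \ref{th1} applies at every point.
\item If $h\in C^{2,\eta}$ with $0<\eta\le1$, then $\Sigma$ is empty or a complex hypersurface, possibly singular. Let $0\in\Sigma$ and $h(0)=0$. Then there are a ball $V$ centred at $0$ and a parameter $P$, with all $\varepsilon_j=1$, such that
\[h=H_P\circ g+\Im q\quad\text{on }V\setminus\Sigma.\]
Here $q$ is holomorphic on $V$, and $g$ is a multivalued locally biholomorphic mapping on $V\setminus\Sigma$ that tends to $0$ at $0$. The branches of $g$ differ by unitary matrices $U$ with $UP=P$.
\end{enumerate}
\end{theo}

\begin{proof}
The function $\psi=\log\delta+Ch$ is plurisubharmonic and not identically $-\infty$, so its Lelong numbers are finite. Hence $\delta$ vanishes nowhere to infinite order. This proves (1).

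In case (2) we have $\psi(z)\le\eta\log|z-p|+O(1)$ at each $p\in\Sigma$. So $\Sigma$ is the set where the Lelong number of $\psi$ is at least $\eta$. Such a set is analytic by Siu's theorem \cite{Siu2}.

Let $X$ be the space of pairs of null vectors $(x,y)$ with $[y,x]=1/(2\I)$, taken modulo a common factor of modulus one. The unitary group of $J$ acts transitively on $X$ with compact isotropy group $U(1)\times U(n)$. Hence $X$ has a complete invariant Riemannian metric. To each null line $[x]$ with $[Bx,x]>0$, Lemma \ref{normal} assigns the point $\mathcal E([x])=(e_0,e_{n+1})\in X$. Consider the multivalued mapping
\[\xi(z)=\mathcal E\big(F(z,\I h(z))\big),\qquad z\in\Omega .\]
Its branches differ by the monodromy matrices of the lift. In the basis belonging to a point $p$, and with $g,q$ from \eqref{atp},
\[\xi(z)=\mathcal E\circ F_{P(p)}\big(g(z),\I h(z)-\I h(p)-q(z)\big).\]
The differential of $\mathcal E\circ F_P$ at $0$ depends only on $P$, and it does so continuously. At $p$, the form $|dg|^2$ is the Levi form of $h$, and $\Im dq=dh$. By Proposition \ref{bound} we conclude that $|d\xi|\le C$ on $V\setminus\Sigma$, for a small ball $V$ centred at $0$ and all branches.

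We claim that the monodromy on $V\setminus\Sigma$ has a fixed point in $X$. We use the local conic structure theorem for subanalytic sets \cite[Chapter 9]{vdD}. For small $V$ it provides a continuous subanalytic family of injections $r_s\colon\bar V\to\bar V$, $0<s\le1$, which preserve $\Sigma$ and its complement, with $r_1=\mathrm{id}$ and $|r_s(z)|=s|z|$. Fix $p\in V\setminus\Sigma$ and a branch of $\xi$ at $p$. The subanalytic path $r_s(p)$ has finite length, so $\xi$ converges along it to a point $\xi_0\in X$ as $s\to0$. Take a polygonal loop in $V\setminus\Sigma$ based at $p$, with monodromy $\mathcal M$. Its image under $r_s$ has length $O(s)$. This follows from the Cauchy--Crofton formula, since in a bounded subanalytic family of curves the number of isolated intersections with a hyperplane is uniformly bounded. So the distance between $\xi(r_s(p))$ and $\mathcal M\xi(r_s(p))$ tends to $0$, and $\mathcal M\xi_0=\xi_0$.

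Consequently $\operatorname{dist}(\xi(z),\xi_0)$ is the same for all branches obtained by continuation in $V\setminus\Sigma$. The points $z$ and $r_s(p)$ can be joined in $V\setminus\Sigma$, inside the complex line through them, by a path of length at most $2|z-r_s(p)|$. Letting $s\to0$ we obtain
\begin{equation}\label{conv}
\operatorname{dist}(\xi(z),\xi_0)\le2C|z|.
\end{equation}
By continuity $\xi_0=(e_0,e_{n+1})$ satisfies $e_{n+1}=(A+\I c)e_0$ for a real $c$. So Lemma \ref{normal} gives a basis in which $A+\I c=A_P$. Each monodromy matrix fixes $\xi_0$ and commutes with $A_P$. It is therefore a multiple of $\diag(1,U,1)$ with $U\in U(n)$ and $UP=P$, and it takes $F_P(z,w)$ to $F_P(Uz,w)$.

By \eqref{conv} all branches of $[f(z)]$ tend uniformly to $[e_0]$ as $z\to0$. After shrinking $V$ we can define $g$ and $q$ by $[f]=F_P(g,-q)$. Then $g$ has the stated properties, and $h=H_P\circ g+\Im q$. The function $q$ is single-valued and bounded, so it extends to $V$.

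Finally, suppose that $\Sigma$ has codimension at least two at $0$. Then $V\setminus\Sigma$ is simply connected for small $V$, so $g$ extends holomorphically to $V$. But then $\Sigma\cap V=\{\det g'=0\}$, a contradiction.
\end{proof}

Recall that a rigid equivalence is a local biholomorphism $(z,w)\mapsto(\varphi(z),\kappa w+q(z))$ with $\kappa\in\mathbb R\setminus\{0\}$.

\begin{cor}
Every germ of a weakly spherical rigid hypersurface of class $C^{2,\eta}$ in $\C^2$ is rigidly equivalent to one of the germs \eqref{list}. Each germ \eqref{list} is weakly spherical and of class $C^{2,\eta}$ for some $\eta>0$, and it is smooth exactly if $\alpha$ is an integer. A complete set of invariants consists of $\alpha$ and the triple $(\tau,|a|,\rho)$ modulo the scaling \eqref{scale}.
\end{cor}

\begin{proof}
We may assume that $\delta>0$ somewhere. If $\delta(0)\ne0$, we take $g$ from \eqref{atp} as the new coordinate. Otherwise Theorem \ref{th2} gives a function $g$ on a punctured disc with monodromy $\e^{2\pi\I\alpha_0}$, $0\le\alpha_0<1$, and $a=0$ unless $\alpha_0=0$. The function $z^{-\alpha_0}g$ is single-valued and $o(1/|z|)$, hence holomorphic. So $g=z^\alpha$ in a suitable coordinate, with $\alpha>0$ and $\alpha-\alpha_0\in\mathbb Z$. Then $\delta\sim\alpha^2|z|^{2\alpha-2}$. This shows that $\alpha\ge1$, that $\alpha$ is an invariant, and that $h$ can be smooth only for integer $\alpha$. Substituting $z^\alpha$ into \eqref{model} gives \eqref{list}.

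Conversely, the germs \eqref{list} are weakly spherical by construction. They are real-analytic for integer $\alpha$, and otherwise $h$ is an analytic function of $|z|^{2\alpha}$. The triple $(\tau,|a|,\rho)$ is the limit of the corresponding triples of $P(p)$ as $p\to0$. Hence a rigid equivalence changes it only by \eqref{scale}. Rotations and dilations realise the remaining equivalences.
\end{proof}

For $\alpha=1$, the auxiliary cubic equation for $\phi$ in \cite{ES} says that $\lambda=\tau+2\phi$ is a zero of the denominator in \eqref{list}. Summing the residues gives the formula of \cite{ES}, in the corrected form of \cite{SSE}. The germs that are not smooth are
\[\frac{\sinh2\sqrt\rho\,v}{2\sqrt\rho}=\e^{-2\tau v}|z|^{2\alpha},\qquad\alpha\notin\mathbb Z .\]
They show that $C^\infty$ cannot be replaced by any $C^k$ in Theorem \ref{th2}(1).

\section{Two counterexamples}

We first show that the finite order condition in Theorem \ref{th1} cannot be dropped in any indefinite signature.

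\begin{prop}
For each $n\ge2$ and each indefinite signature there is a smooth weakly spherical rigid hypersurface which has this signature on a dense open set and is not real-analytic.
\end{prop}

\begin{proof}
We use a pair of series whose dominant terms alternate, an idea that goes back to Ramey and Ullrich \cite{RU}. For $\Re\zeta>0$ and $k\ge1$ put
\[t_k(\zeta)=\exp\Big(3\sum_{j=1}^{k-1}(j-j^2\zeta)\Big),\qquad\vartheta_1=\sum_{k\text{ odd}}t_k,\qquad\vartheta_2=\sum_{k\text{ even}}t_k,\qquad\vartheta=(\vartheta_1,\vartheta_2).\]
Let $x=\Re\zeta\in(0,1)$ and let $m$ be an integer nearest to $1/x$. The ratio $|t_{k+1}/t_k|=\e^{3k(1-kx)}$ is at least $\e$ for $k\le m-1$ and at most $1/\e$ for $k\ge m+1$. So the moduli of the terms other than $t_m,t_{m+1}$ add up to at most $(|t_m|+|t_{m+1}|)/(\e-1)$. Since $m$ and $m+1$ have different parity, $|\vartheta|$ is comparable to $|t_m|+|t_{m+1}|\ge\e^{m-1}$. We also have $|t_k^{(l)}|\le k^{3l}|t_k|$. Therefore
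\begin{equation}\label{growth}
|\vartheta|\ge C^{-1}\e^{1/x},\qquad|\vartheta^{(l)}|\le C_lx^{-3l}|\vartheta| .
\end{equation}
For $0<\Re z_1<1$ define
\[h(z)=\frac{\Re\big(z_2\overline{\vartheta_2(z_1)}\big)+\sum_{j\ge3}\varepsilon_j|z_j|^2}{|\vartheta(z_1)|^2}.\]
Extend $h$ to $|\Re z_1|<1$ as an even function of $z_1$ that vanishes on $\Re z_1=0$. By \eqref{growth} it is smooth, and flat along $\Re z_1=0$. So it is not real-analytic there.

Over $\Re z_1>0$ the mapping
\[(z,w)\mapsto[x_1:x_2:y_1:\dots:y_n]=[\vartheta_1:\vartheta_2:w\vartheta_1:w\vartheta_2-\I z_2:z_3:\dots:z_n]\]
takes $M$ into the hyperquadric $\Im(y_1\bar x_1+y_2\bar x_2)=\sum_{j\ge3}\varepsilon_j|y_j|^2$, whose Levi form has the signs $(1,-1,\varepsilon_3,\dots,\varepsilon_n)$. It comes from a lift with $A^2=0$ and $\beta=|\vartheta|^2>0$, for which $W$ is a nonzero constant multiple of $\vartheta_1(\vartheta_1\vartheta_2'-\vartheta_2\vartheta_1')$. Since $\vartheta\to(1,0)$ as $\zeta\to+\infty$ and $\vartheta_2\not\equiv0$, we have $W\not\equiv0$. By \eqref{det}, $\delta$ and $W$ have the same zeros. Hence $\Omega$ is dense, and $M$ is weakly spherical by Lemma \ref{lift}.
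\end{proof}

Finally, Theorem \ref{th2}(2) fails for $h\in C^2$, already in $\C^2$. On $|z|<\frac12$ put
\[\delta(z)=|z|^2\prod_{k\ge1}|z-2^{-k}|^{1/k^2},\qquad\omega(r)=\sum_{k\ge1}4^{-k}r^{1/k^2}.\]
Let $d$ be the distance from $z$ to $\{0\}\cup\{2^{-k}:k\ge1\}$. All factors in the product are at most $1$, so $\delta\le C\omega(d)$. Moreover $|\nabla\delta|\le C\delta/d$. Since $\omega$ is concave, these estimates show that a multiple of $\omega$ is a modulus of continuity for $\delta$. It satisfies Dini's condition, because $\int_0^1\omega(r)\,dr/r=\sum k^24^{-k}<\infty$. Therefore the logarithmic potential gives a real solution $h\in C^2$ of $h_{z\bar z}=\delta$. Where $\delta\ne0$, the function $\log\delta$ is harmonic, so locally $\delta=|g'|^2$ and $h=|g|^2+\Im q$ with holomorphic $g$ and $q$. Thus $v=h(z)$ is weakly spherical, but its Levi degenerate set accumulates at $0$ and is not analytic.

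\begin{thebibliography}{99}
\bibitem{BRT} M. S. Baouendi, L. P. Rothschild and F. Treves, \emph{CR structures with group action and extendability of CR functions}, Invent. Math. 82 (1985), 359--396.
\bibitem{BR} A. V. Bolsinov and S. Rosemann, \emph{Local description of Bochner-flat (pseudo-)K\"ahler metrics}, arXiv:1709.08877.
\bibitem{Bry} R. L. Bryant, \emph{Bochner--K\"ahler metrics}, J. Amer. Math. Soc. 14 (2001), 623--715.
\bibitem{Che} S. S. Chern, \emph{On the projective structure of a real hypersurface in $\C^{n+1}$}, Math. Scand. 36 (1975), 74--82.
\bibitem{CM} S. S. Chern and J. K. Moser, \emph{Real hypersurfaces in complex manifolds}, Acta Math. 133 (1974), 219--271.
\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.
\bibitem{EbS} P. Ebenfelt and D. N. Son, \emph{CR transversality of holomorphic mappings between generic submanifolds in complex spaces}, arXiv:1006.0541.
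\bibitem{EKS} V. Ezhov, M. Kol\'a\v r and G. Schmalz, \emph{Rigid embeddings of Sasakian hyperquadrics in $\C^{n+1}$}, J. Geom. Anal. 28 (2018), 2185--2205.
\bibitem{ES} V. Ezhov and G. Schmalz, \emph{Explicit description of spherical rigid hypersurfaces in $\C^2$}, Complex Anal. Synerg. 1 (2015), Paper No. 2; arXiv:1305.4785.
\bibitem{Isa} A. V. Isaev, \emph{Rigid spherical hypersurfaces}, Complex Variables Theory Appl. 31 (1996), 141--163.
\bibitem{IM} A. Isaev and J. Merker, \emph{On the real-analyticity of rigid spherical hypersurfaces in $\C^2$}, Proc. Amer. Math. Soc. 147 (2019), 5251--5256.
\bibitem{KSS} M. Kol\'a\v r, G. Schmalz and David Sykes, \emph{Canonical Bochner--K\"ahler potentials via the Sasaki--K\"ahler correspondence}, arXiv:2609.03791.
\bibitem{KS} I. Kossovskiy and R. Shafikov, \emph{Analytic continuation of holomorphic mappings from non-minimal hypersurfaces}, arXiv:1203.3829.
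\bibitem{Mer} J. Merker, \emph{On transfer of biholomorphisms across nonminimal loci}, arXiv:1311.5195.
\bibitem{Pin} S. I. Pinchuk, \emph{On the analytic continuation of holomorphic mappings}, Mat. Sb. 98 (1975), 416--435.
\bibitem{RU} W. Ramey and D. Ullrich, \emph{Bounded mean oscillation of Bloch pull-backs}, Math. Ann. 291 (1991), 591--606.
\bibitem{SV} R. Shafikov and K. Verma, \emph{Extension of holomorphic maps between real hypersurfaces of different dimension}, Ann. Inst. Fourier 57 (2007), 2063--2080.
\bibitem{Siu1} Y.-T. Siu, \emph{Techniques of extension of analytic objects}, Marcel Dekker, 1974.
\bibitem{Siu2} Y.-T. Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. 27 (1974), 53--156.
\bibitem{Sta} N. K. Stanton, \emph{A normal form for rigid hypersurfaces in $\C^2$}, Amer. J. Math. 113 (1991), 877--910.
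\bibitem{SSE} Daniel Sykes, G. Schmalz and V. Ezhov, \emph{On the classification of 3-dimensional spherical Sasakian manifolds}, arXiv:2407.04421.
\bibitem{WZ} G. Wang and X. Zhu, \emph{Extremal Hermitian metrics on Riemann surfaces with singularities}, Duke Math. J. 104 (2000), 181--210.
\end{thebibliography}

\end{document}
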